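\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{Combinatorial types of spectrahedra of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A generic three-dimensional spectrahedron of degree $n$ is bounded by a surface with $\binom{n+1}{3}$ nodes. Its combinatorial type records how many of these nodes are real and how many lie on the spectrahedron. The possible types have been classified for $n\le 5$. We prove that in large degree the known necessary conditions are almost always sufficient: every pair of integers with the correct parities occurs, provided that it asks for at least $8n^2$ non-real nodes and at least $8n^2$ real nodes off the spectrahedron. Consequently, there are $n^6/288+O(n^5)$ types, and they make up a proportion $1-O(1/n)$ of all candidates. The proof combines a weight degeneration, in which a submaximal minor is governed by one or two paths in a graph, with a wall-crossing argument in two parameters.
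\end{abstract}

\section{Introduction and results}

Spectrahedra are the feasible regions of semidefinite programming. In dimension three, the boundary of a generic spectrahedron lies on a classical nodal surface, its symmetroid. A basic classification problem asks how the nodes can be distributed between the spectrahedron, the rest of real space, and the complex domain. For quartics, Degtyarev and Itenberg \cite{DI} solved this problem, which had been raised by Sturmfels, using periods of K3 surfaces. Ottem, Ranestad, Sturmfels and Vinzant \cite{ORSV} gave a constructive proof, as a first step towards a classification in every degree. Brysiewicz, Kozhasov and Kummer \cite{BKK} stated the problem for arbitrary degree, derived necessary conditions, and showed by certified computation that these suffice for quintics. In higher degree some extreme cases are known. All nodes can be real \cite[Proposition~5.2]{BKL}, the spectrahedron can avoid all of them \cite[Section~2]{BKK}, and the degrees in which none need be real follow from \cite{FRS}. We show that the conditions of \cite{BKK} are sufficient for all but a vanishing proportion of the cases, using a degeneration that resembles one of Deng and Kretschmer \cite{DK} for sparse symmetric matrices.

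To state the result, let $n\ge3$. By a \emph{pencil} of size $n$ we mean a matrix
\[
A(x)=x_0A_0+x_1A_1+x_2A_2+x_3A_3
\]
with real symmetric $n\times n$ coefficients and $A_0$ positive definite. Pencils form an open convex set $\cP$. The spectrahedron of $A$ is the set of points of $\PP^3(\R)$ at which $A$ is semidefinite, and its symmetroid is the surface $\det A=0$ in $\PP^3(\C)$. We call $A$ \emph{transversal} if the singular locus of the symmetroid consists of
\[
N:=\binom{n+1}{3}
\]
nodes, each of corank two. Transversal pencils are open and dense in $\cP$; see \cite{HT,ORSV}. The \emph{type} of a transversal pencil is the pair $(\rho,\sigma)$, where $\rho$ counts the real nodes and $\sigma$ counts the semidefinite ones. By \cite[Section~2]{BKK}, every type satisfies
\begin{equation}\label{eq:admissible}
0\le\sigma\le\rho\le N,\qquad \sigma\equiv0 \pmod 2,\qquad \rho\equiv N\pmod 2,
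\end{equation}
and $\rho>0$ unless $n\equiv0,\pm1\pmod 8$. Pairs of integers with these properties are called \emph{admissible}.

\begin{thm}\label{thm:main}
Every admissible pair $(\rho,\sigma)$ with
\[
\sigma+8n^2\ \le\ \rho\ \le\ N-8n^2
\]
is the type of a transversal pencil of size $n$. Hence the number of types in degree $n$ is $n^6/288+O(n^5)$, and the proportion of admissible pairs that are types is $1-O(1/n)$.
\end{thm}

No lower bound on $\sigma$ is needed, and each pair is realized exactly. So any further restriction on types, whether an inequality or a congruence, can only affect two strips of width $8n^2$ along the sides of a triangle of size about $n^3/6$. We do not decide which pairs in these strips occur. In particular, the theorem says nothing for $n<97$.

The proof takes up Sections~\ref{sec:paths}--\ref{sec:loop}. Its first step is loosely modeled on the degeneration of \cite{DK}. There, an off-diagonal cofactor is expanded as a sum over paths \cite{JW}, and weights are chosen so that the path in a spanning tree dominates. The corank two locus then degenerates to a reduced union of coordinate subspaces, each given by two diagonal entries and one edge of the path joining them. We also use weights, but on $2\times2$ blocks, and we let the dominant path depend on the order of magnitude of one coordinate. A curve on which two diagonal blocks are singular then acquires a node each time the dominant path changes. This locates all but $O(n^2)$ nodes and gives control over their reality. To obtain a linear matrix we perturb a multiple quadric, in the tradition of the small perturbation methods described in \cite{Viro}.

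Section~\ref{sec:walls} passes from approximate counts to exact ones. The elementary changes of type that occur there are the ones explored numerically in \cite{BKK}. We prove that a generic two-parameter family cannot pass around a type without attaining it. Section~\ref{sec:loop} constructs a loop of pencils to which this applies.

\section{Path degenerations}\label{sec:paths}

Let $E$ be a holomorphic map from an open subset of $\C^3$ to a space of symmetric matrices. We call $p$ a \emph{regular point} of $E$ if the submaximal minors of $E$ generate the maximal ideal of the local ring at $p$. This notion is invariant under holomorphic congruences and coordinate changes, and it forces $E(p)$ to have corank two. Near any point of corank two we can reorder the basis and write
\begin{equation}\label{eq:schur}
E=\begin{pmatrix}P&Q\\ Q^T&R\end{pmatrix},\qquad S:=P-QR^{-1}Q^T,
\end{equation}
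with $P$ of size two and $R$ invertible. The three entries of $S$ generate the ideal of submaximal minors, so regular points are simple zeros of $S$. At a real zero of $S$, the non-zero eigenvalues of a real matrix $E$ have the same signs as those of $R$. Since $\det E=\det R\det S$, the regular points of a pencil are exactly the nodes of corank two of its symmetroid.

We will repeatedly use the stability of simple zeros. If holomorphic maps to $\C^3$ converge uniformly near a simple zero $p\in\C^3$ of their limit, then they eventually have exactly one zero close to $p$, and it is simple. For real maps, this zero is real if and only if $p$ is. The statement holds uniformly in additional parameters ranging over a compact set. In particular, regular points survive small perturbations, together with their reality and signature.

\subsection{An arrangement of curves}

Write $z=x+\ii y$, and identify $\C$ with $\R^2$, with inner product $\langle v,w\rangle=\re(v\bar w)$. This is only a shorthand for real matrices with entries in $\R[x,y]$. Once these matrices are defined, we allow complex values of $x,y$ and extend $\langle\ ,\ \rangle$ bilinearly.

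For $t\in\R$, put $r=(1+z^2)/2$ and $q=z+t\bar z$. Let $H(t,z)$ be the symmetric $2\times2$ matrix of the quadratic form
\begin{equation}\label{eq:H}
w\ \longmapsto\ |rw+\overline{qw}|^2=(|r|^2+|q|^2)|w|^2+2\re(rqw^2).
\end{equation}
Its eigenvalues are $\lambda=(|r|-|q|)^2$ and $\mu=(|r|+|q|)^2$. Their product is $G^2$, where
\[
G(t,z):=|q|^2-|r|^2=(1+t^2)|z|^2+t(z^2+\bar z^2)-|r|^2 .
\]
Fix $m\ge3$ and a small $\eta>0$. For $k=1,\dots,m$, let $H_k,\lambda_k,\mu_k,G_k$ be these objects at $t=k\eta$, and set
\[
b_k:=\ii\sqrt\eta-\partial_tG(k\eta,z)=\ii\sqrt\eta-2k\eta|z|^2-z^2-\bar z^2 .
\]

\begin{lemma}\label{lem:curves}
If $\eta$ is small enough, then for all $i<j$ the curves $G_i=0$ and $G_j=0$ meet transversally in eight real points $p$ with the following properties.
\begin{enumerate}
\item The matrices $H_i(p)$ and $H_j(p)$ have rank one, and $H_k(p)$ is positive definite for $k\ne i,j$.
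\item There are unit vectors $a_i\in\ker H_i(p)$ and $a_j\in\ker H_j(p)$ such that $\beta_i:=b_i(p)a_i$ and $\beta_j:=b_j(p)a_j$ satisfy
\[
\langle\beta_i,\beta_j\rangle>0,\qquad \langle\beta_i,a_j\rangle>0,\qquad \langle\beta_i,H_l(p)^{-1}\beta_j\rangle<0\quad\text{for all } l>j.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The difference $G(t,z)-|z|^2(t-i\eta)(t-j\eta)$ has degree at most one in $t$. Its two coefficients are obtained from $G_i,G_j$ by an invertible linear transformation, and they vanish when
\[
z^2+\bar z^2+(i+j)\eta|z|^2=0,\qquad (1-ij\eta^2)|z|^2-|r|^2=0.
\]
For $\eta=0$ this system has eight simple real solutions, given by $\re z^2=0$ and $|z|^2=2\pm\sqrt3$. They persist for small $\eta$. At such a point $p$ we have
\begin{equation}\label{eq:Gp}
G(t,p)=|p|^2(t-i\eta)(t-j\eta),
\end{equation}
and $\mu_k(p)$ tends to $4|p|^2\neq0$ as $\eta\to0$. This proves (1). It also shows that $0<\lambda_l(p)=O(\eta^4)$ for $l>j$.

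Near each of the eight solutions for $\eta=0$, the eigenvalue $\lambda$ is simple, so it has a smooth unit eigenvector $a(t,z)$. Put $a_k=a(k\eta,p)$. As complex numbers, $a_k=(1+O(\eta))a_l$ for all $k,l$. With $c=(j-i)|p|^2$, equation \eqref{eq:Gp} gives $b_i(p)=c\eta+\ii\sqrt\eta$ and $b_j(p)=-c\eta+\ii\sqrt\eta$. Hence, for every $l$,
\[
\beta_i=\bigl(c\eta+\ii\sqrt\eta+O(\eta^{3/2})\bigr)a_l,\qquad
\beta_j=\bigl(-c\eta+\ii\sqrt\eta+O(\eta^{3/2})\bigr)a_l .
\]
Therefore $\langle\beta_i,\beta_j\rangle=\eta+O(\eta^2)$ and $\langle\beta_i,a_j\rangle=c\eta+O(\eta^{3/2})$. For $l>j$, computing in the eigenbasis $a_l,\ii a_l$ of $H_l(p)$ yields
\[
\langle\beta_i,H_l(p)^{-1}\beta_j\rangle=\frac{-c^2\eta^2+O(\eta^{5/2})}{\lambda_l(p)}+O(\eta),
\]
which is negative for small $\eta$.
\end{proof}

\subsection{The weights}

We now fix $\eta$ as in Lemma~\ref{lem:curves} and introduce the weights
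\[
d_k:=3^mk,\qquad e_k:=3^{m-k}\qquad(k=1,\dots,m).
\]
For $s\in[-1,1]^m$ and $\delta>0$, put $M_k:=H_k-\delta s_kI$. For $\eps>0$, let $E^s(x,y,u)$ be the symmetric $2m\times2m$ matrix of the quadratic form
\begin{equation}\label{eq:E}
\sum_{k=1}^m\Bigl(\eps^{-d_k}u|w_k|^2+\langle w_k,M_kw_k\rangle\Bigr)+2\sum_{k<l}\eps^{e_l}\langle b_kw_k,w_l\rangle
\end{equation}
in $w_1,\dots,w_m\in\R^2$. We regard its diagonal blocks as the vertices of the complete graph on $\{1,\dots,m\}$.

\begin{prop}\label{prop:E}
For suitable $\delta,\eps>0$ and every $s\in[-1,1]^m$, the matrix $E^s$ has $64(m-j)$ regular points attached to each pair $i<j$ with $s_i,s_j\in\{1,-1\}$. All these points are distinct, and they depend continuously on the remaining coordinates of $s$. They are real and positive semidefinite if $s_i=s_j=1$, and non-real otherwise.
\end{prop}

\begin{proof}
Fix such a pair and one of its eight points $p$ from Lemma~\ref{lem:curves}. The eigenvalues and orthonormal eigenbases of $H_i$ and $H_j$ extend holomorphically to a neighborhood of $p$ in $\C^2$. Hence so do $a_i,a_j,\beta_i,\beta_j$. By transversality, $\xi_i=G_i/\sqrt{\mu_i}$ and $\xi_j=G_j/\sqrt{\mu_j}$ are local coordinates, real on real points, and $\lambda_i=\xi_i^2$, $\lambda_j=\xi_j^2$. For small $\delta$, the equations
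\begin{equation}\label{eq:corner}
\xi_i^2-\delta s_i=\xi_j^2-\delta s_j=0
\end{equation}
have four simple solutions near $p$, which we call \emph{corners}. They are real if $s_i=s_j=1$ and non-real otherwise. Each pair has $32$ corners, so it suffices to find $2(m-j)$ regular points over each corner. Define
\[
\alpha:=\langle\beta_i,\beta_j\rangle,\qquad \gamma_j:=-\langle\beta_i,a_j\rangle,\qquad \gamma_l:=\langle\beta_i,M_l^{-1}\beta_j\rangle\quad(l>j).
\]
For $\delta=0$, at $p$, Lemma~\ref{lem:curves} gives $\alpha>0$ and $\gamma_l<0$ for all $l\ge j$. We fix $\delta$ so small that all these quantities, and the matrices $M_k$, are close to those values at every corner and for every $s$.

\emph{Step 1: rescaling.} Substitute $u=\eps^v\tau$ with $v>d_j$, and replace $w_k$ by $\eps^{\nu_k}w_k$, where $\nu_k=\frac12\max(0,d_k-v)$. Use the eigenbases in the blocks $i$ and $j$. As $\eps\to0$, the $k$-th diagonal block converges to
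\[
M_k\quad\text{if } d_k<v,\qquad \tau I+M_k\quad\text{if } d_k=v,\qquad \tau I\quad\text{if } d_k>v .
\]
The block joining $k<k'$ has order $\eps^{e_{k'}+\nu_k+\nu_{k'}}$, and this exponent is at least one. We form \eqref{eq:schur} with $P$ corresponding to the vectors $a_i,a_j$. If $\tau$ is close to a positive number, the limit of $R$ is invertible near the corner. At a real corner and for $\tau>0$, it is positive definite. The diagonal entries $S_{11},S_{22}$ converge to the two functions in \eqref{eq:corner}.

\emph{Step 2: the dominant paths.} Expand $R^{-1}$ in a Neumann series around the block diagonal part of $R$. This writes $S_{12}$ as a sum over walks from $i$ to $j$ in the complete graph. The order of a walk in $\eps$ is at least the sum of the exponents of its steps. The direct step contributes $-\eps^{e_j}\gamma_j$. For $k>j$, the path $i,k,j$ contributes
\[
-\eps^{2e_k}\bigl\langle\beta_i,(\eps^{v-d_k}\tau I+M_k)^{-1}\beta_j\bigr\rangle .
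\]
We assign to these contributions the weights
\[
\omega_j:=e_j,\qquad \omega_k:=2e_k+\max(0,d_k-v)\quad(k>j),
\]
and put $\omega=\min_{k\ge j}\omega_k$. Consider any other walk. If its largest vertex is $k>j$, then the two steps adjacent to a visit of $k$ have total exponent at least $\omega_k$. If its largest vertex is $j$, then its last step has exponent $\omega_j$. In both cases there is at least one more step. As the series converges geometrically, the other walks together contribute $O(\eps^{\omega+1})$.

\emph{Step 3: two scales for each $l>j$.} Put $\omega^*=e_j$ if $l=j+1$, and $\omega^*=2e_{l-1}$ otherwise. Then $2e_l<\omega^*<3^m$. We use the two exponents
\[
v=d_l\qquad\text{and}\qquad v=d_l+2e_l-\omega^*,
\]
both of which lie in the interval $(d_{l-1},d_l]$. For either choice,
\[
\omega_j>\omega_{j+1}>\dots>\omega_{l-1}=\omega^*,\qquad \omega_k>3^m>\omega^*\quad\text{for }k>l.
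\]

For the first choice, $\omega_l=2e_l$ is the unique smallest weight. Thus $-\eps^{-\omega}S_{12}$ converges to
\[
\bigl\langle\beta_i,(\tau I+M_l)^{-1}\beta_j\bigr\rangle=\frac{\alpha\tau+\gamma_l\det M_l}{\det(\tau I+M_l)},
\]
which has a simple zero at $\tau=-\gamma_l\det M_l/\alpha$.

For the second choice, the smallest weight is $\omega_l=\omega_{l-1}=\omega^*$. Now $-\eps^{-\omega}S_{12}$ converges to
\[
\frac{\alpha}{\tau}+\gamma_{l-1},
\]
which has a simple zero at $\tau=-\alpha/\gamma_{l-1}$.

Both zeros are positive at a real corner, and close to positive numbers at a non-real corner. Since \eqref{eq:corner} does not involve $\tau$, each gives a simple zero of the limit of $(S_{11},S_{22},\eps^{-\omega}S_{12})$. The convergence is uniform near this zero and uniform in the other coordinates of $s$. For small $\eps$ we therefore get $2(m-j)$ regular points over the corner, with the asserted reality and signature. They are distinct because their $u$-coordinates have different orders in $\eps$. Corners of different pairs are distinct by Lemma~\ref{lem:curves}(1).
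\end{proof}

\subsection{Linearization}

The matrix $E^s$ has degree four in $x,y$. The particular shape of \eqref{eq:H} allows us to make it linear while only doubling its size.

\begin{cor}\label{cor:family}
For every $m\ge3$ there is a continuous family $A^s$, $s\in[-1,1]^m$, of pencils of size $4m$ with the following distinct regular points in the chart $x_0=1$. To each triple $i<j<l$ with $s_i,s_j\in\{1,-1\}$ belong $64$ points. They are real and positive semidefinite if $s_i=s_j=1$, and non-real otherwise.
\end{cor}

\begin{proof}
Fix $\delta,\eps$ as in Proposition~\ref{prop:E}. By \eqref{eq:H} and \eqref{eq:E}, the form $E^s(x,y,0)$ is the real part of a linear combination of the monomials
\[
z^a\bar z^b\,w_k\bar w_l\quad(a,b\le2),\qquad z^a\bar z^b\,w_k^2\quad(a\le3,\ b\le1).
\]
Introduce new vectors $w_1',\dots,w_m'\in\R^2$ and a new coordinate $h$. In each monomial, replace as many factors $zw_k$ and $\bar z\bar w_l$ as possible by $w'_k$ and $\bar w'_l$. The remaining coefficient is one of $1,z,\bar z,z\bar z$, and we replace $z\bar z$ by $h$. This gives a quadratic form $\widetilde E^s$ in $w,w'$ whose coefficients are affine in $x,y,h$. It reduces to $E^s(x,y,0)$ when $w'=zw$ and $h=|z|^2$.

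For $\zeta>0$ define
\[
A^s:=\sum_{k=1}^m\eps^{-d_k}\Bigl(|w_k'|^2-2\langle zw_k,w_k'\rangle+h|w_k|^2\Bigr)+\zeta^2\widetilde E^s .
\]
The bracket equals $|w_k'-zw_k|^2+(h-|z|^2)|w_k|^2$. For small $\zeta$, the form $A^s$ is positive definite at $(x,y,h)=(0,0,1)$. So it is a pencil in the coordinates $(x_0,\dots,x_3)=(1,x,y,h-1)$.

After the real coordinate change $h=|z|^2+\zeta^2u$ and the real congruence $w'=zw+\zeta w''$, we have
\[
\zeta^{-2}A^s=\sum_{k=1}^m\eps^{-d_k}|w_k''|^2+E^s(x,y,u)+O(\zeta),
\]
uniformly in $s$ and locally uniformly on $\C^3$. The first summand is constant and positive definite in $w''$. Hence the regular points of Proposition~\ref{prop:E} persist for small $\zeta$. Finally, there are $m-j$ indices $l>j$.
\end{proof}

\section{Wall-crossing}\label{sec:walls}

For a transversal pencil of size $n$, we record the numbers of semidefinite, real indefinite, and non-real nodes as
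\[
\bt(A)=(t_1,t_2,t_3):=(\sigma,\ \rho-\sigma,\ N-\rho).
\]
By \eqref{eq:admissible}, this vector lies in the affine lattice
\[
L:=\{(t_1,t_2,t_3)\in\mathbb Z^3: t_1+t_2+t_3=N,\ \ t_1,t_3\text{ even}\}.
\]
We use standard facts on dimension, choice and stratification of semialgebraic sets \cite{BCR}.

\subsection{Critical points}

Let $\cZ_0\subset\cP$ consist of the pencils with a real point of corank at least three, or with two distinct real points that have the same two-dimensional kernel. The first condition has codimension at least $6-3=3$. For a fixed line in $\PP^3$ and a fixed kernel, the second imposes $2(2n-1)$ linear equations. It therefore has codimension at least $2(2n-1)-4-2(n-2)=2n-2$. Thus $\cZ_0$ has codimension at least three.

Let $A\notin\cZ_0$, and let $p$ be a real point of corank two with kernel $K$. Denote by $\Omega_p$ the space of real symmetric matrices $Y$ with column space in $K$ and $\tr(YA_\nu)=0$ for $\nu=0,\dots,3$. The differential of $S$ at $p$ sends a direction $v$ to the restriction of $A(v)$ to $K$. So $\Omega_p$ is the annihilator of its image, and $p$ is regular if and only if $\Omega_p=0$. Otherwise we call $p$ \emph{critical}.

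A non-zero $Y\in\Omega_p$ is orthogonal to the positive definite matrix $A_0$. It is therefore indefinite, and its column space is all of $K$. Since $A\notin\cZ_0$, we obtain:
\begin{equation}\label{eq:indep}
\text{non-zero elements of $\Omega_p$ and $\Omega_{p'}$ are not proportional if $p\ne p'$.}
\end{equation}

Suppose that $\dim\Omega_p=1$. For $A'$ near $A$, two of the three equations $S=0$ can be solved for two of the three affine coordinates. This gives a curve $x(A',\theta)$, parametrized by the third coordinate, with $x(A,0)=p$. The remaining equation reads $f(A',\theta)=0$, where $f=\partial_\theta f=0$ at $(A,0)$. We call $p$ a \emph{fold} if $\partial_\theta^2f(A,0)\ne0$, that is, if the scheme $S=0$ has length two at $p$.

Give weight one to a fold and weight two to any other critical point. For $k=2,3$, let $\cZ_k$ be the semialgebraic set of pencils outside $\cZ_0$ whose critical points have total weight at least $k$.

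\begin{lemma}\label{lem:codim}
For $k=2,3$, the set $\cZ_k$ has codimension at least $k$ in $\cP$.
\end{lemma}

\begin{proof}
Partition $\cZ_k$ into finitely many manifolds on each of which we can smoothly choose at most three distinct critical points, with constant weights of sum at least $k$ and constant $\dim\Omega_p$. Let $\dot A$ be tangent to such a manifold at $A$. For $v\in\R^4$ and a symmetric matrix $Y$, write $v\otimes Y$ for the linear form $\dot A\mapsto\tr(Y\dot A(v))$. It is enough to find $k$ independent linear forms that vanish on all these $\dot A$.

Let $p$ be one of the chosen points, represented by a vector in an affine chart. In the notation of \eqref{eq:schur}, put $U=\left(\begin{smallmatrix}I\\-R^{-1}Q^T\end{smallmatrix}\right)$. The variation of $S$ at a fixed point $x$ is $U^T\dot A(x)U$, and at $p$ the columns of $U$ span $K$. Differentiating $S=0$ along the manifold gives
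\[
U^T\bigl(\dot A(p)+A(\dot p)\bigr)U=0 .
\]
Hence $p\otimes Y$ vanishes on $\dot A$ for every $Y\in\Omega_p$.

We claim that a point of weight two supplies two independent forms
\begin{equation}\label{eq:twoforms}
p\otimes Y,\qquad v\otimes Y+p\otimes Y',\qquad\text{with } 0\ne Y\in\Omega_p .
\end{equation}
If $\dim\Omega_p\ge2$, take $v=0$ and take $Y'\in\Omega_p$ independent of $Y$. If $\dim\Omega_p=1$, then $f$, $\partial_\theta f$ and $\partial_\theta^2f$ all vanish at the chosen point, everywhere along the manifold. Differentiating the first two of these identities shows that
\[
\partial_Af(\dot A)=\partial_\theta\partial_Af(\dot A)=0\quad\text{at }\theta=0.
\]
By the chain rule, $\partial_Af$ is obtained from the variation of $S$ by applying a non-zero linear form which depends smoothly on $\theta$. At $\theta=0$ this linear form annihilates the image of the differential of $S$. Consequently,
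\[
\partial_Af(\dot A)=\tr\bigl(Y(\theta)\dot A(x(A,\theta))\bigr)
\]
for smooth symmetric matrices $Y(\theta)$, with $Y(0)$ spanning $\Omega_p$. This gives \eqref{eq:twoforms} with $Y=Y(0)$, $Y'=\partial_\theta Y(0)$ and $v=\partial_\theta x(A,0)$. The vector $v$ is non-zero and tangent to the chart, so it is not a multiple of $p$. The claim follows.

It remains to combine different points. Given two or three distinct critical points, reduce a relation among forms $p_a\otimes Y_a$ modulo one of the $p_a$ in the first factor. At most two terms remain, and they are independent by \eqref{eq:indep}. So the relation is trivial. Similarly, take a relation among the forms \eqref{eq:twoforms} and a form $p_2\otimes Y_2$ belonging to another point. Reducing modulo $p$ and using \eqref{eq:indep} shows that the coefficient of $p_2\otimes Y_2$ is zero, so again the relation is trivial. These cases cover every way of reaching total weight $k$.
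\end{proof}

\begin{lemma}\label{lem:local}
Every pencil $A\notin\cZ_0\cup\cZ_3$ has a neighborhood $V$ with the following property. If a point of $L$ is a convex combination of vectors $\bt(A')$ of transversal pencils $A'\in V$, then it equals $\bt(A')$ for some transversal $A'\in V$.
\end{lemma}

\begin{proof}
The pencil $A$ has at most two critical points, and if it has two, both are folds. Its real points of corank two form a semialgebraic set in which all other points are isolated, so this set is finite. Let $V$ be a small ball around $A$. Each real node of a transversal pencil in $V$ is close to one of these points and has the same signature. A regular point accounts for exactly one real node, and a fold accounts for zero or two.

Suppose that $A$ has one semidefinite and one indefinite fold. Then $(t_1,t_2)$ takes its values on $V$ in a set of the form $\{a,a+2\}\times\{b,b+2\}$. The only points of $L$ over the convex hull of this set are the four vertices. These are extreme points, which gives the assertion.

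In all other cases, the critical points of $A$ are all semidefinite or all indefinite. Then $t_2$ or $t_1$ is constant on $V$, and we must show that the other coordinate skips no value of the correct parity. By Lemma~\ref{lem:codim}, two transversal pencils in $V$ can be joined by a path in $V$ that avoids the closure of $\cZ_0\cup\cZ_2$. Each pencil on this path has at most one critical point, and that point is a fold. So it has a neighborhood in $V$ on which $t_1$ and $t_2$ vary by at most two. Cover the path by a finite chain of such neighborhoods, and choose transversal pencils in the overlaps. Along the resulting sequence no value is skipped.
\end{proof}

\subsection{Filling a loop}

\begin{prop}\label{prop:fill}
Let $c=(c_1,c_2,c_3)\in L$. Suppose that a loop in $\cP$ is made of three arcs $\Gamma_1,\Gamma_2,\Gamma_3$, and that $t_k\le c_k$ for all transversal pencils in a neighborhood of $\Gamma_k$. Then $c=\bt(A)$ for a transversal pencil $A$.
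\end{prop}

\begin{proof}
As $\cP$ is convex, the loop extends to a continuous map $\phi$ from a triangle $\Delta$ to $\cP$ that sends the $k$-th side to $\Gamma_k$. By Lemma~\ref{lem:codim}, the closure of $\cZ_0\cup\cZ_3$ has codimension at least three. After a small perturbation, $\phi$ avoids it, and the sides still lie in the given neighborhoods.

Triangulate $\Delta$, and assign to each vertex a transversal pencil close to its image under $\phi$. By compactness, we can do this so finely that the three pencils of each small triangle lie in a single neighborhood from Lemma~\ref{lem:local}, and that $t_k\le c_k$ at all vertices on the $k$-th side. Let $F\colon\Delta\to\R^3$ be the piecewise linear interpolation of the vectors $\bt$. Then $F_1+F_2+F_3=N$, and $F_k\le c_k$ on the $k$-th side.

The closed sets $C_k=\{F_k\ge c_k\}$ cover $\Delta$. The $k$-th side is covered by the two sets with index different from $k$, and the opposite vertex lies in $C_k$. These are the hypotheses of the lemma of Knaster, Kuratowski and Mazurkiewicz \cite{KKM}, which provides a point of $C_1\cap C_2\cap C_3$. At this point $F=c$, because both vectors have coordinate sum $N$. Now apply Lemma~\ref{lem:local} to a small triangle containing it.
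\end{proof}

\section{A loop around almost all types}\label{sec:loop}

The parameter $s$ of Corollary~\ref{cor:family} exchanges semidefinite nodes for non-real ones. For the second parameter we use a shrinking quartic spectrahedron, which turns semidefinite nodes into indefinite ones. For a pencil $B$ and $\kappa\ge0$, write $B^\kappa(x)=B(x_0,\kappa x_1,\kappa x_2,\kappa x_3)$.

\begin{lemma}\label{lem:B}
Let $X\subset\C^3\setminus\{0\}$ be a finite subset of the chart $x_0=1$. There is a pencil $B$ of size four with $B_0=I$ such that:
\begin{enumerate}
\item the spectrahedron of $B$ does not meet the plane $x_0=0$ and contains no point of corank at least two;
\item for each $\kappa\ge0$, the matrix $B^\kappa$ is singular at no more than one point of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is a transversal quartic spectrahedron with $\sigma=0$ by \cite{DI} or \cite[Theorem~1.1]{ORSV}. After a congruence and a change of coordinates, $B_0=I$ and $B_1,B_2,B_3$ are traceless. Then (1) holds, and (1) is an open condition on $B_1,B_2,B_3$.

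For distinct $p,p'\in X$, consider the resultant of $\det B^\kappa(p)$ and $\det B^\kappa(p')$ as quartics in $\kappa$. It is a polynomial in the entries of $B_1,B_2,B_3$. It does not vanish at $B=(x_0+\ell)I$, where $\ell$ is a real linear form in $x_1,x_2,x_3$ with distinct non-zero values at $p$ and $p'$. A generic small perturbation of $B$ therefore satisfies (2) as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c=(\sigma,\rho-\sigma,N-\rho)\in L$. By assumption, $c_1\ge0$ and $c_2,c_3\ge8n^2$. This forces $n\ge97$. Put $m=\lfloor n/4\rfloor-1$. Since $4m\ge n-7$, we have
\begin{equation}\label{eq:missing}
N-64\binom m3\le\frac{n^3-n-(n-7)(n-11)(n-15)}6\le\frac{11}2n^2-1 .
\end{equation}

Take $A^s$ from Corollary~\ref{cor:family}, and refer to the regular points given there as \emph{marked}. Write $\mathbf 1=(1,\dots,1)$. Choose $B$ by Lemma~\ref{lem:B}, with $X$ the set of marked points of $A^{\mathbf 1}$ and $A^{-\mathbf 1}$. Define pencils of size $n$ by
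\[
A^{s,\kappa}:=A^s\oplus B^\kappa\oplus x_0I_{n-4m-4}.
\]
A marked point of $A^s$ is a regular point of $A^{s,\kappa}$ whenever $B^\kappa$ is invertible there. It then gives a node of every nearby transversal pencil.

All $A^s$ are positive definite on a common ball around the origin of the chart $x_0=1$. For $\kappa>0$, the spectrahedron of $B^\kappa$ is the compact spectrahedron of $B$ scaled by $1/\kappa$. Fix $\kappa_0$ so large that the spectrahedron of $B^{\kappa_0}$ lies in this ball. Our loop consists of the following three arcs.

\emph{The arc $\Gamma_3$.} Keep $s=\mathbf 1$ and increase $\kappa$ from $0$ to $\kappa_0$. All $64\binom m3$ marked points are real, and at any time all but at most one are regular. By \eqref{eq:missing}, nearby transversal pencils have $t_3\le\frac{11}2n^2\le c_3$.

\emph{The arc $\Gamma_1$.} Keep $\kappa=\kappa_0$ and move $s$ from $\mathbf 1$ to $-\mathbf 1$. Wherever $A^{s,\kappa_0}$ is semidefinite, so is $B^{\kappa_0}$, and the other two summands are invertible. So $A^{s,\kappa_0}$ has no semidefinite point of corank at least two. This is an open condition, and hence nearby transversal pencils have $t_1=0\le c_1$.

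\emph{The arc $\Gamma_2$.} First keep $s=-\mathbf 1$ and decrease $\kappa$ to $0$. All $64\binom m3$ marked points are non-real, and all but at most one are regular, so $t_2\le\frac{11}2n^2$ nearby. Then keep $\kappa=0$ and raise the coordinates of $s$ from $-1$ to $1$, one after the other. At any time, at most one coordinate differs from $\pm1$. This excludes at most $\binom{m-1}2$ triples in Corollary~\ref{cor:family}. Since $B^0=x_0I$, every marked point is regular and is either positive semidefinite or non-real. Nearby transversal pencils therefore satisfy
\[
t_2\le\frac{11}2n^2+64\binom{m-1}2\le\frac{11}2n^2+2n^2\le c_2 .
\]

Proposition~\ref{prop:fill} now gives a transversal pencil of type $(\rho,\sigma)$.

There are $N^2/8+O(N)=n^6/288+O(n^4)$ admissible pairs. Only $O(n^2N)=O(n^5)$ of them satisfy $\rho-\sigma<8n^2$ or $N-\rho<8n^2$. The remaining assertions follow.
\end{proof}

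\section{Outlook}

\subsection{The two strips}

The margin in Theorem~\ref{thm:main} comes from the nodes that the degeneration does not locate. For $n=4m$ we have
\[
\binom{n+1}3=64\binom m3+64\binom m2+10m .
\]
The first term counts the nodes of Corollary~\ref{cor:family}, which involve three different blocks. The other two terms are the numbers left over for pairs of blocks and for single blocks, and we have no control over their reality. Proposition~\ref{prop:fill} itself loses nothing, so a better loop would immediately narrow the strips.

\begin{question}
Is every admissible pair a type? In particular, does the pair $(N,N)$ occur whenever $n\not\equiv2\pmod4$?
\end{question}

For $n=4$ and $n=5$ both answers are affirmative, by \cite{DI} and \cite{BKK}.

\subsection{Signatures}

The real nodes off the spectrahedron can be sorted further by signature. If $A_0=I$, this amounts to recording which two consecutive eigenvalues of $x_1A_1+x_2A_2+x_3A_3$ coincide. Theorem~\ref{thm:main} shows that the coarse distribution is unrestricted to leading order. We do not know whether the same holds for the distribution over all signatures.

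\end{document}
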